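\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ls}{\lesssim}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ad}{a^\dagger}
\newcommand{\bd}{b^\dagger}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lsp}{\Lambda^*_+}
\newcommand{\aN}{\mathfrak{a}_N}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bA}{\mathbb{A}}
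\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\tG}{\widetilde{\mathbb{G}}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\EB}{E_{\mathrm{Bog}}}
\newcommand{\Ec}{E_{\mathrm{corr}}}
\newcommand{\Er}{E_{\mathrm{range}}}
\newcommand{\hv}{\widehat v}

\title{A short proof of the energy expansion for Bose gases\\ with singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bo{\ss}mann, Leopold, Petrat and Rademacher expanded the ground state energy of $N$ bosons on the unit torus with pair potential $N^{3\beta-1}v(N^\beta x)$, $\frac12<\beta<1$, to one order beyond Bogoliubov theory. We give a short, self-contained proof of this expansion and correct its statement in two places. The proof combines an elementary operator inequality with one explicit approximate eigenvector. It needs no earlier result on condensation or on the excitation spectrum, and it also yields a norm approximation of the ground state.
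\end{abstract}

\section{Introduction and main results}

Let $\Lambda=\mathbb{R}^3/\mathbb{Z}^3$. We study the Hamiltonian
\begin{equation}
H_N=\sum_{j=1}^N-\Delta_j+\frac1N\sum_{i<j}v_N(x_i-x_j),\qquad v_N(x)=N^{3\beta}v(N^\beta x),
\end{equation}
on the bosonic space $L^2_s(\Lambda^N)$. Here $0<\beta\le1$, and $N$ is so large that the support of $v_N$ fits into $\Lambda$. We write $E_N$ for the lowest eigenvalue and $\Psi_N$ for the normalized ground state, which is unique up to a phase.

\begin{assumption}\label{ass}
The potential $v:\mathbb{R}^3\to[0,\infty)$ is bounded, even and of compact support, and $\kappa:=\hv(0)\le\kappa_0$. The universal constant $\kappa_0\in(0,1]$ is fixed in Section~\ref{sec:coercive}.
\end{assumption}

This is implied by the assumptions of \cite{BLPR}, where $v$ is small and, in addition, radial and of positive type.

The scattering solution $f$ on the torus is the minimizer of $\int_\Lambda(2N|\nabla f|^2+v_Nf^2)$ among real $f\in H^1(\Lambda)$ with $\int f=1$. It is unique by strict convexity, hence even. For $p\in2\pi\mathbb{Z}^3$ we set
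\begin{equation}
g_p:=\widehat{v_Nf}(p),\qquad \eta_p:=N\big(\widehat f(p)-\delta_{p,0}\big),\qquad 8\pi\aN:=g_0 .
\end{equation}
Thus $\eta_0=0$, and the Euler--Lagrange equation $-2N\Delta f+v_Nf=g_0$ reads
\begin{equation}\label{eq:scatt}
2p^2\eta_p=-g_p,\qquad p\in\Lsp:=2\pi\mathbb{Z}^3\setminus\{0\}.
\end{equation}
These are the sequence $\eta$ and the box scattering length used in \cite{BLPR}; they go back to \cite{H,HST}. Finally, let $\hv_N(p)=\hv(p/N^\beta)$ and
\begin{equation}
h_p(x):=\frac12\Big(\sqrt{|p|^4+2p^2x}-p^2-x+\frac{x^2}{2p^2}\Big).
\end{equation}
Our aim is a simple proof of the main result of \cite{BLPR}, in the following form.

\begin{theorem}\label{thm:energy}
Under Assumption~\ref{ass}, for $\beta\in(\frac12,1)$ and large $N$,
\begin{equation}\label{eq:main}
\big|E_N-4\pi(N-1)\aN-E_{0,0}-\Ec-\Er\big|\le CN^{\frac32(\beta-1)},
\end{equation}
where $E_{0,0}=\sum_{p\in\Lsp}h_p(\hv(0))$,
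\begin{equation}\label{eq:Ecorr}
\Ec=C_v\Bigg(-\frac1{2N}\sum_{p\in\Lsp}\frac{\hv_N(p)^2}{2p^2}\Bigg),\qquad
C_v=\sum_{p\in\Lsp}\Bigg(\frac{p^2}{\sqrt{|p|^4+2p^2\hv(0)}}-1+\frac{\hv(0)}{p^2}\Bigg),
\end{equation}
and $\Er=\sum_{p\in\Lsp}\big(h_p(\hv_N(p))-h_p(\hv(0))\big)$. The term $\Er$ is $\cO(N^{-\beta})$ and may be omitted if $\beta\ge\frac35$.
\end{theorem}

The range of $\beta$, the error and the first two terms are those of \cite[Theorem~1]{BLPR}. The statement printed there differs from ours in two respects: it has another constant in place of $C_v$, and it omits $\Er$ also for $\beta<\frac35$. \emph{We do not prove the printed formula, because it is false.} Section~\ref{sec:compare} shows that both changes are necessary. All references to \cite{BLPR} are to the arXiv version; we have not compared it with the journal version.

The terms of order $N$ and of order one were derived for this model by Boccato, Brennecke, Cenatiempo and Schlein \cite{BBCS1}. For $\beta=0$ there is an expansion to all orders \cite{BPS}. For $\beta=1$, the term of order one was obtained in \cite{BBCS2}, with simplifications and extensions in \cite{HST,B,RT}, and the next term, of order $(\log N)/N$, in \cite{COSS}. For $\frac12<\beta<1$ we know of no treatment of the order $N^{\beta-1}$ other than \cite{BLPR}.

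Theorem~\ref{thm:energy} follows by Taylor expansion from the next result, in which Bogoliubov's formula is evaluated with $v_Nf$ instead of $v_N$.

\begin{theorem}\label{thm:state}
Let $\EB:=\sum_{p\in\Lsp}h_p(g_p)$. Under Assumption~\ref{ass}, for $\beta\in(0,1]$ and large $N$,
\begin{equation}\label{eq:resummed}
\big|E_N-4\pi(N-1)\aN-\EB\big|\le CN^{\frac\beta2-1}.
\end{equation}
With a suitable phase of $\Psi_N$ and the vectors $\Psi_{N,0},\Psi_{N,1}$ of Section~\ref{sec:trial},
\begin{equation}\label{eq:state}
\norm{\Psi_N-\Psi_{N,0}-\Psi_{N,1}}\le CN^{\frac\beta2-1},\qquad
\mathrm{Tr}\,\big|\gamma_N-|1\rangle\langle1|\big|\le CN^{-1},
\end{equation}
where $\gamma_N$ is the one-body density matrix of $\Psi_N$, normalized to trace one.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $\beta\ge\frac12$ we have $N^{\beta/2-1}\le N^{3(\beta-1)/2}$. So \eqref{eq:state} implies the density matrix bound of \cite[Theorem~2]{BLPR} and reaches the accuracy of the norm approximation stated there. Our two vectors are not the same as the three used there.
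\item Section~\ref{sec:sharp}, which is not needed for the theorems, lowers the error in \eqref{eq:resummed} to $C(\log N)^2/N$. The error in \eqref{eq:main} then becomes $CN^{2(\beta-1)}$, the order expected in \cite[Remark~1.1(a)]{BLPR}.
\end{enumerate}
\end{remark}

The proof in \cite{BLPR} conjugates the Hamiltonian with two Bogoliubov transformations and expands the ground state projection by a contour integral. For this it imports the excitation spectrum from \cite{BBCS1} and bounds on all moments of the number of excitations from \cite{NR}, and it develops weighted estimates for two resolvents.

We use none of these tools. We write $H_N$ as a sum of two squares plus simple terms. This gives at once a lower bound which forces the ground state to overlap with the Bogoliubov vacuum $\chi_0$. We then add to $\chi_0$ a vector $\chi_1$ with three quasi-particles and show that $\chi_0+\chi_1$ solves the eigenvalue equation up to $\cO(N^{\beta/2-1})$, in the norm dual to the energy norm. Pairing this equation with the ground state proves \eqref{eq:resummed}. All higher powers of the number operator fall on the explicit vector, so no moment bounds for $\Psi_N$ are required. No second-order energy has to be computed either, since $\Ec$ is already contained in $\EB$.

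Several ingredients are borrowed. The excitation map is from \cite{LNSS}, and its extension to the full Fock space follows \cite{BLPR}. The square in the potential energy, and the use of smallness to absorb errors in the kinetic gap, are as in Nam, Napi\'orkowski, Ricaud and Triay \cite{NNRT}, who build on \cite{BFS,FS}. Proposition~\ref{prop:G} is a variant of the exact identity of Brooks \cite{B}, which also completes the kinetic square. Cubic corrections go back to \cite{YY,BBCS2}. Our $\chi_1$ is modelled on the first-order vector of \cite{BLPR}, with $v_Nf$ in place of $v_N$. A single Bogoliubov transformation built from $v_Nf$ and a closely related cubic kernel appear in Caraci, Olgiati, Saint Aubin and Schlein \cite{COSS}. They work with unitary conjugations, and remark that a direct perturbative proof is probably possible. What we add is the formula \eqref{eq:residual} for the residual, and the observation that estimating it is enough.

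Section~\ref{sec:method} states three propositions and deduces Theorem~\ref{thm:state}. The propositions are proved in Sections~\ref{sec:G} and~\ref{sec:residual}, and Theorem~\ref{thm:energy} in Section~\ref{sec:explicit}.

\subsection*{Notation}
\begin{itemize}
\item We use $\widehat u(p)=\int u(x)\e^{-\ii p\cdot x}\dd x$ and $\check\eta=N(f-1)$. Momentum sums run over $\Lsp$ unless stated otherwise.
\item $A\ls B$ and $A=\cO(B)$ allow constants depending on $v$ and $\beta$, but not on $N$ or on momenta.
\item We put $\eps:=N^{(\beta-1)/2}\le1$ and $\delta:=N^{\beta/2-1}=\eps N^{-1/2}$. Note that $N^{-1}\le\delta\le N^{-1/2}$.
\end{itemize}

\section{Method}\label{sec:method}

\subsection{Scattering solution}

\begin{lemma}\label{lem:scatt}
We have $|g_p|\le\kappa$ for all $p$, and
\begin{equation}\label{eq:var}
\frac2N\sum_pp^2\eta_p^2+\int v_Nf^2=g_0\le\kappa .
\end{equation}
Moreover,
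\begin{equation}\label{eq:etasums}
\sum_p|\eta_p|\ls N^\beta,\qquad \sum_p|\eta_p||p|^{-1/2}\ls N^{\beta/2}.
\end{equation}
In particular $\norm{f-1}_\infty\ls\eps^2$ and $\sum_pp^2\eta_p^2\ls N^\beta$.
\end{lemma}

\begin{proof}
Testing the Euler--Lagrange equation with $f$ gives the identity in \eqref{eq:var}, and comparison with the function $1$ gives the inequality. Hence $|g_p|^2\le\int v_N\int v_Nf^2\le\kappa^2$ and $\sum_pg_p^2\le\norm{v_N}_\infty\int v_Nf^2\ls N^{3\beta}$. For $s\in\{2,\frac52\}$ we use the first bound on $|p|\le N^\beta$, and the second with Cauchy--Schwarz on $|p|>N^\beta$. This gives $\sum_p|g_p||p|^{-s}\ls N^{\beta(3-s)}$, which is \eqref{eq:etasums} by \eqref{eq:scatt}.
\end{proof}

We also record that, for $|x|\le1$ and with a universal constant $C$,
\begin{equation}\label{eq:h}
h_p(0)=h_p'(0)=h_p''(0)=0,\qquad
\frac1{C|p|^4}\le h_p'''(x)=\frac{3|p|^6}{2(|p|^4+2p^2x)^{5/2}}\le\frac C{|p|^4}.
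\end{equation}
In particular $|\EB|\le C\kappa^3$.

\subsection{Excitation Hamiltonian}

Let $\cF$ be the bosonic Fock space of the modes $p\in\Lsp$, with
\[
\cN=\sum_p\ad_pa_p,\qquad \bK=\sum_pp^2\ad_pa_p,\qquad a_x=\sum_p\e^{\ii p\cdot x}a_p .
\]
Note that $\int a_x\dd x=0$. Forgetting the occupation number of the zero mode defines a unitary map $U_N$ from $L^2_s(\Lambda^N)$ onto the subspace $\{\cN\le N\}$ of $\cF$. We set
\[
\chi:=U_N\Psi_N,\qquad E:=E_N-4\pi(N-1)\aN-\EB .
\]

For functions $F,F':\Lambda^2\to\cF$ let
\[
\lr{F,F'}_v:=\frac12\iint v_N(x-y)\lr{F(x,y),F'(x,y)}\dd x\dd y,
\]
and call the resulting Hilbert space $L^2_v$. On it, $f$ and $\check\eta$ act as multiplication by $f(x-y)$ and $\check\eta(x-y)$. We define two maps from $\cF$ to $L^2_v$,
\begin{equation}
(L\phi)(x,y):=(a_x+a_y)\phi,\qquad (M\phi)(x,y):=N^{-1/2}\big(a_xa_y-\check\eta(x-y)\big)\phi .
\end{equation}
They satisfy
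\begin{equation}\label{eq:LL}
L^*L\le2\kappa\cN,\qquad L^*fL=\sum_p(g_0+g_p)\ad_pa_p,\qquad
M^*fL=\frac1{\sqrt N}\sum_{p+q+r=0}g_p\ad_p\ad_qa_{-r}.
\end{equation}
The depletion of the condensate enters through
\[
\sigma_1:=\sqrt{[1-\cN/N]_+},\qquad \sigma_2:=\sigma_1\sqrt{[1-(\cN+1)/N]_+},
\]
for which
\begin{equation}\label{eq:sigma}
0\le1-\sigma_j\le\min\{1,(\cN+1)/N\}.
\end{equation}
With $d_p:=a_p-\eta_p\ad_{-p}$, define two maps from $\cF$ to $\ell^2(\Lsp;\cF)\oplus L^2_v$,
\begin{align}
\bA\phi&:=\Big(\big(|p|d_p\phi\big)_p\,,\ (L+M)\phi\Big),\\
\bS\phi&:=\Big(\big(|p|\eta_p\ad_{-p}(1-\sigma_2)\phi\big)_p\,,\ N^{-1/2}\check\eta\,(1-\sigma_2)\phi-L(1-\sigma_1)\phi\Big),\label{eq:S}
\end{align}
and two operators commuting with $\cN$,
\[
\bT:=\sum_pp^2\eta_p^2\ad_pa_p\le\kappa\cN,\qquad
\bW:=\frac{g_0}2\big(N\sigma_2^2-N+1+2\cN\big)+(1-\sigma_2^2)\bT .
\]
The excitation Hamiltonian is
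\begin{equation}\label{eq:G}
\bG:=(\bA+\bS)^*(\bA+\bS)-\bT-g_0\cN-\EB+\bW .
\end{equation}
All operator identities and inequalities are meant as forms on $\mathcal{Q}:=D(\bK^{1/2})\cap D(\cN)$. The forms are finite there because $v_N$ is bounded.

\begin{proposition}\label{prop:G}
We have $\bG\ge E$ and $\bG\chi=E\chi$. Furthermore,
\begin{equation}\label{eq:small}
0\le\bW\ls\frac{(\cN+1)^2}N,\qquad
\norm{\bS(\cN+1)^{-2}}+\norm{(\cN+1)^{-2}\bS}\ls\delta .
\end{equation}
\end{proposition}

\subsection{Bogoliubov Hamiltonian}

Let $\theta_p=-\frac14\log(1-4\eta_p)$, $c_p=\cosh\theta_p$, $s_p=\sinh\theta_p$ and $\fe_p=\sqrt{|p|^4+2p^2g_p}$. Since $|\eta_p|\le\kappa/(2p^2)$ and $p^2\ge4\pi^2$, we have, with universal constants,
\begin{equation}\label{eq:cs}
s_p=\eta_p+\cO(\eta_p^2),\qquad c_p=1+\cO(\eta_p^2),\qquad|\fe_p-p^2|\le2,\qquad\fe_p\ge36 .
\end{equation}
The quasi-particle operators $b_p$ are defined by $a_p=c_pb_p+s_p\bd_{-p}$. As $\theta\in\ell^2$, they are unitarily equivalent to the $a_p$ and have a normalized vacuum $\chi_0\in\cF$. Put $\bD:=\sum_p\fe_p\bd_pb_p$. By \eqref{eq:scatt}, $\tanh2\theta_p=-g_p/(p^2+g_p)$, and Bogoliubov's diagonalization gives
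\begin{align}
\sum_pp^2d_p^*d_p-\bT+\sum_pg_p\ad_pa_p
&=\sum_p\Big[(p^2+g_p)\ad_pa_p+\frac{g_p}2\big(a_pa_{-p}+\hc\big)+\frac{g_p^2}{4p^2}\Big]\notag\\
&=\bD+\EB .\label{eq:bog}
\end{align}
From $\ad_pa_p\le2c_p^2\bd_pb_p+2s_p^2(\bd_{-p}b_{-p}+1)$ and \eqref{eq:cs} we get, with $C$ universal,
\begin{equation}\label{eq:gap}
\cN+1\le C(\bD+1),\qquad \bD\ge36\big(1-|\chi_0\rangle\langle\chi_0|\big).
\end{equation}
We write $\norm\phi_\bD^2:=\lr{\phi,(\bD+1)\phi}$ and $\norm\phi_\bG^2:=\lr{\phi,(\bG+2)\phi}$.

\begin{proposition}\label{prop:coercive}
We have $\bG\ge\frac13\bD-1$, and $\norm\phi_\bD+\norm{(\bA+\bS)\phi}\ls\norm\phi_\bG$ for all $\phi\in\mathcal Q$.
\end{proposition}

\subsection{Approximate ground state}\label{sec:trial}

If three nonzero momenta add up to zero, no two of them are opposite. So no contractions occur when $M^*fL$ in \eqref{eq:LL} is written in terms of the $b_p$, and
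\begin{equation}\label{eq:cubic}
(M^*fL+L^*fM)\chi_0=\frac1{\sqrt N}\sum_{p+q+r=0}g_p\,(c_pc_qs_r+s_ps_qc_r)\,\bd_p\bd_q\bd_r\chi_0 .
\end{equation}
We define
\begin{equation}\label{eq:xi}
\chi_1:=-\bD^{-1}(M^*fL+L^*fM)\chi_0\in\{\chi_0\}^\perp,\qquad \xi:=\chi_0+\chi_1,
\end{equation}
and $\Psi_{N,j}:=U_N^*\mathbf 1(\cN\le N)\chi_j$ for $j=0,1$.

\begin{proposition}\label{prop:residual}
We have $\xi\in\mathcal Q$, $\norm{\chi_1}\ls N^{-1/2}$, and
\begin{equation}\label{eq:quasimode}
|\lr{\phi,\bG\xi}|\ls\delta\,\norm\phi_\bG\qquad\text{for all }\phi\in\mathcal Q .
\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:state}}\label{sec:conclusion}

Taking $\phi=\xi$ in \eqref{eq:quasimode} gives $\norm\xi_\bG^2\ls\delta\norm\xi_\bG+1$. Hence $\norm\xi_\bG\ls1$, and $E\le C\delta$ by the variational principle. For large $N$ we thus have $E\le1$, so $\norm\chi_\bG^2\le3$, and $\lr{\chi,\bD\chi}\le6$ by Proposition~\ref{prop:coercive}. Choose the phase such that $\lambda:=\lr{\chi_0,\chi}\ge0$. Then $\lambda^2\ge\frac56$ by \eqref{eq:gap}, so $|\lr{\chi,\xi}|\ge\frac12$ for large $N$. Therefore
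\[
\tfrac12|E|\le|E\lr{\chi,\xi}|=|\lr{\chi,\bG\xi}|\ls\delta,
\]
which is \eqref{eq:resummed}.

The vector $\phi=\chi-\lambda\xi$ is orthogonal to $\chi_0$, so $\lr{\phi,\bG\phi}\ge11\norm\phi^2$ by Proposition~\ref{prop:coercive} and \eqref{eq:gap}. It follows that
\begin{equation}\label{eq:phi}
\tfrac12\norm\phi_\bG^2\le\lr{\phi,(\bG-E)\phi}=-\lambda\lr{\phi,(\bG-E)\xi}\ls\delta\norm\phi_\bG .
\end{equation}
Thus $\norm{\chi-\lambda\xi}\ls\delta$. Since $\norm\xi=1+\cO(N^{-1})$, this forces $\lambda=1+\cO(\delta)$ and $\norm{\chi-\xi}\ls\delta$. Projecting onto $\{\cN\le N\}$ gives the first bound in \eqref{eq:state}.

By uniqueness of the ground state, $\gamma_N$ commutes with translations, so it is diagonal in the plane waves. Hence $\mathrm{Tr}\,|\gamma_N-|1\rangle\langle1||=2\lr{\chi,\cN\chi}/N\ls N^{-1}$ by \eqref{eq:gap}.\qed

\section{Analysis of $\bG$}\label{sec:G}

\subsection{Proof of Proposition~\ref{prop:G}}

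Write $|Y|^2=Y^*Y$, and let $a_0$ be the annihilation operator of the zero mode. The interaction in $H_N$ is $\frac1{2N}\iint v_N(x-y)|(a_0+a_x)(a_0+a_y)|^2$. We split
\[
(a_0+a_x)(a_0+a_y)=f(x-y)a_0^2+Y_{xy},\qquad
Y_{xy}:=(a_x+a_y)a_0+a_xa_y-\check\eta(x-y)\frac{a_0^2}N .
\]
By $\int a_x\dd x=0$ and \eqref{eq:scatt},
\[
\iint(v_Nf)(x-y)\,Y_{xy}\dd x\dd y=\sum_pg_pa_pa_{-p}+\frac2N\sum_pp^2\eta_p^2\,a_0^2 .
\]
Expanding the square and using \eqref{eq:var}, we find
\[
H_N=\bK+\sum_p\frac{g_p}2\Big(\ad_p\ad_{-p}\frac{a_0^2}N+\hc\Big)
+\Big(\frac{Ng_0}2+\sum_pp^2\eta_p^2\Big)\frac{|a_0^2|^2}{N^2}+\frac1{2N}\iint v_N(x-y)|Y_{xy}|^2 .
\]
On $N$-particle states, once the occupation of the zero mode is forgotten, $a_0$ acts as $\sqrt N\sigma_1$ and $a_0^2$ as $N\sigma_2$. So $N^{-1/2}Y$ becomes the second component of $\bA+\bS$. The square of the first component is
\[
\sum_pp^2\big|a_p-\eta_p\ad_{-p}\sigma_2\big|^2
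=\bK+\sum_p\frac{g_p}2\big(\ad_p\ad_{-p}\sigma_2+\hc\big)+\sigma_2^2\Big(\bT+\sum_pp^2\eta_p^2\Big).
\]
Hence $U_NH_NU_N^*$ is the restriction to $\{\cN\le N\}$ of
\[
\mathbb{H}:=(\bA+\bS)^*(\bA+\bS)+\sigma_2^2\Big(\frac{Ng_0}2-\bT\Big)=\bG+4\pi(N-1)\aN+\EB .
\]
Each term of $\mathbb H$ that raises $\cN$ by $j\in\{1,2\}$ has a factor $\sigma_j$ on its right, and $\sigma_j$ vanishes for $\cN>N-j$. So $\mathbb H$ does not couple $\{\cN\le N\}$ to $\{\cN>N\}$. On the latter space $\sigma_1=\sigma_2=0$ and $\mathbb H\ge\bK\ge4\pi^2N$, whereas $E_N\le\lr{1,H_N1}\le\kappa N/2$. This proves the first two claims.

The first bracket in the definition of $\bW$ equals $\cN(\cN+1)/N$ for $\cN\le N$, and $2\cN-N+1$ otherwise. With \eqref{eq:sigma} this gives the bounds on $\bW$. The first component $\bS_1$ of $\bS$ satisfies
\begin{equation}\label{eq:S1}
\bS_1^*\bS_1=(1-\sigma_2)^2\Big(\bT+\sum_pp^2\eta_p^2\Big).
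\end{equation}
By Lemma~\ref{lem:scatt}, \eqref{eq:LL} and \eqref{eq:sigma}, the three terms in \eqref{eq:S} are bounded by $\norm{(\cN+1)^2\phi}$ times $C\delta$, $CN^{\beta-3/2}$ and $CN^{-1}$, respectively. All three factors are $\cO(\delta)$. Each term shifts $\cN$ by a fixed amount, so the weight can be moved to the left. This proves \eqref{eq:small}.\qed

\subsection{Proof of Proposition~\ref{prop:coercive}}\label{sec:coercive}

In this proof all constants are universal. By \eqref{eq:S1}, \eqref{eq:var} and \eqref{eq:sigma}, we have $\bS_1^*\bS_1\le2\kappa(\cN+1)$. We drop the second component of $\bA+\bS$ and use $\norm{\phi+\phi'}^2\ge\frac12\norm\phi^2-\norm{\phi'}^2$ in the first. With \eqref{eq:bog} and \eqref{eq:gap}, this gives
\[
(\bA+\bS)^*(\bA+\bS)\ge\frac12\sum_pp^2d_p^*d_p-2\kappa(\cN+1)\ge\frac12\bD-C_1\kappa(\bD+1).
\]
Since $\bW\ge0$, \eqref{eq:G} and \eqref{eq:gap} give
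\[
\bG\ge(\bA+\bS)^*(\bA+\bS)-C_2\kappa(\bD+1).
\]
We fix $\kappa_0\le1$ with $(C_1+C_2)\kappa_0\le\frac16$. Then $\bG\ge\frac13\bD-1$, so $\norm\phi_\bD^2\le3\norm\phi_\bG^2$. The last display now bounds $\norm{(\bA+\bS)\phi}$ as well.\qed

\section{Estimates for the approximate ground state}\label{sec:residual}

\subsection{States with few quasi-particles}

Let $\cF_n\subset\cF$ be the subspace on which $\sum_p\bd_pb_p\le n$, and let $b_x=\sum_p\e^{\ii p\cdot x}b_p$.

\begin{lemma}\label{lem:few}
For fixed $n$ and $\phi\in\cF_n$,
\[
\norm{(\cN+1)^2\phi}+\norm{L\phi}_v\ls\norm\phi,\qquad
\norm{M\phi-N^{-1/2}b_xb_y\phi}_v\ls N^{-1/2}\norm\phi,\qquad
\norm{M\phi}_v\ls\eps\norm\phi_\bD .
\]
\end{lemma}

\begin{proof}
As $s\in\ell^2$, the operator $\cN=\sum_p\big[(c_p^2+s_p^2)\bd_pb_p+c_ps_p(b_pb_{-p}+\hc)+s_p^2\big]$ is bounded from $\cF_n$ to $\cF_{n+2}$, uniformly in $N$. With \eqref{eq:LL} this proves the first bound.

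Next, $u_x:=a_x-b_x=\sum_p\e^{\ii p\cdot x}\big((c_p-1)b_p+s_p\bd_{-p}\big)$ is bounded from $\cF_n$ to $\cF_{n+1}$, uniformly in $x$ and $N$. We have
\[
a_xa_y-\check\eta(x-y)-b_xb_y=u_xb_y+u_yb_x+u_xu_y+\sum_p(s_p-\eta_p)\e^{\ii p\cdot(x-y)} .
\]
The last sum is bounded by \eqref{eq:cs}. Since $\int v_N\le1$ and $\int\norm{b_x\phi}^2\dd x\le n\norm\phi^2$, the second bound follows.

Finally, the H\"older and Sobolev inequalities in $x$ give
\[
\norm{b_xb_y\phi}_v^2\ls\norm{v_N}_{3/2}\sum_{p,q}p^2\norm{b_pb_q\phi}^2\ls N^\beta\norm\phi_\bD^2 ,
\]
and hence the third bound.
\end{proof}

Because $\sum_pp^2s_p^2<\infty$, the operators $\bK$ and $\bD$ have the same form domain. So every $\phi\in\cF_n$ with $\norm\phi_\bD<\infty$ lies in $\mathcal Q$.

\subsection{The three-particle correction}

The role of $\chi_1$ is to replace $L\chi_0$ by $fL\chi_0$. Indeed,
\begin{equation}\label{eq:split}
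(L+M)\xi=fL\chi_0+\zeta+\omega,\qquad
\zeta:=M\chi_1-(f-1)L\chi_0,\qquad\omega:=M\chi_0+L\chi_1,
\end{equation}
and the next lemma shows that $\zeta$ and $\omega$ are small.

\begin{lemma}\label{lem:key}
We have $\norm{\chi_1}_\bD\ls1$, $\ \norm{\chi_1}+\norm\omega_v\ls N^{-1/2}$ and $\norm\zeta_v\ls\delta$.
\end{lemma}

\begin{proof}
Throughout, $p+q+r=0$. Put $\mathfrak E=\fe_p+\fe_q+\fe_r$. By \eqref{eq:cubic},
\[
\chi_1=\frac1{6\sqrt N}\sum t_{pqr}\,\bd_p\bd_q\bd_r\chi_0,\qquad
t_{pqr}=-\frac1{\mathfrak E}\sum_{\mathrm{perm}}g_p(c_pc_qs_r+s_ps_qc_r),
\]
where the last sum is over the six permutations of $(p,q,r)$. We set $t_{pqr}=0$ if $p=0$ or $q=0$. We claim that, for $r\ne0$ and $k=\max\{|p|,|q|,|r|\}$,
\begin{equation}\label{eq:w}
w_{pqr}:=t_{pqr}-(\eta_p+\eta_q)s_r\qquad\text{satisfies}\qquad
|w_{pqr}|\ls\frac{|\eta_p|+|\eta_q|}{|r|\,k}.
\end{equation}
If $p=0$ or $q=0$, this follows from $|s_r|\ls r^{-2}$. Otherwise, \eqref{eq:cs} shows that the sum over permutations is $(g_p+g_q)s_r+\cO(|\eta_p|+|\eta_q|)$. The scattering equation \eqref{eq:scatt} then gives
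\[
\mathfrak E\,w_{pqr}=s_r\big[\eta_p(2p^2-\mathfrak E)+\eta_q(2q^2-\mathfrak E)\big]+\cO(|\eta_p|+|\eta_q|).
\]
Both $|2p^2-\mathfrak E|$ and $|2q^2-\mathfrak E|$ are at most $|p^2-q^2|+r^2+6\ls|r|k$. Since $\mathfrak E\gtrsim k^2$, we obtain \eqref{eq:w}.

\emph{Bounds on $\chi_1$ and $\omega$.} By \eqref{eq:w}, $|t_{pqr}|\ls(|\eta_p|+|\eta_q|)r^{-2}$, so $\norm{\chi_1}^2=\frac1{6N}\sum t_{pqr}^2\ls N^{-1}$. Lemma~\ref{lem:few} and $b_y\chi_0=0$ now give $\norm\omega_v\ls N^{-1/2}$. In $\lr{\chi_1,\bD\chi_1}=\frac1{6N}\sum\mathfrak E\,t_{pqr}^2$ it suffices by symmetry to consider $|r|\le|p|,|q|$. There $\mathfrak E\ls\min\{p^2,q^2\}$, and so $\lr{\chi_1,\bD\chi_1}\ls N^{-1}\sum_pp^2\eta_p^2\ls1$.

\emph{Bound on $\zeta$.} With sums over $r\ne0$ and all $p,q\in2\pi\mathbb Z^3$ such that $p+q=-r$, we have
\begin{align*}
N^{-1/2}b_xb_y\chi_1&=\frac1N\sum t_{pqr}\,\e^{\ii p\cdot x+\ii q\cdot y}\,\bd_r\chi_0,\\
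\big(f(x-y)-1\big)(a_x+a_y)\chi_0&=\frac1N\sum(\eta_p+\eta_q)s_r\,\e^{\ii p\cdot x+\ii q\cdot y}\,\bd_r\chi_0 .
\end{align*}
The second line uses $a_x\chi_0=\sum_rs_r\e^{-\ii r\cdot x}\bd_r\chi_0$. Hence, by Lemma~\ref{lem:few},
\begin{equation}\label{eq:zeta}
\Big\|\zeta-\frac1N\sum w_{pqr}\,\e^{\ii p\cdot x+\ii q\cdot y}\,\bd_r\chi_0\Big\|_v\ls N^{-1/2}\norm{\chi_1}\ls N^{-1}.
\end{equation}
The vectors $\bd_r\chi_0$ are orthonormal, so $\norm\zeta_v\ls N^{-1}(1+\norm z_{\ell^2})$, where
\begin{equation}\label{eq:z}
z_r:=\sum_{p+q=-r}|w_{pqr}|\ls\sum_p\frac{|\eta_p|}{|r|(|p|+|r|)}
\end{equation}
by \eqref{eq:w}. The triangle inequality in $\ell^2$ and \eqref{eq:etasums} yield
\[
\norm z_{\ell^2}\ls\sum_p|\eta_p|\Big(\sum_r\frac1{r^2(|p|+|r|)^2}\Big)^{1/2}\ls\sum_p|\eta_p||p|^{-1/2}\ls N^{\beta/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:residual}}

By Lemma~\ref{lem:key}, $\xi\in\cF_3\cap\mathcal Q$ and $\norm\xi_\bD\ls1$, and only \eqref{eq:quasimode} remains to be shown. From \eqref{eq:G}, \eqref{eq:bog} and \eqref{eq:LL},
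\begin{equation}\label{eq:decomp}
\bG=\tG+(\bA+\bS)^*\bS+\bS^*\bA+\bW,\qquad \tG:=\bD+(L+M)^*(L+M)-L^*fL .
\end{equation}
We apply $\tG$ to $\xi$ and insert \eqref{eq:xi} and \eqref{eq:split}:
\begin{align}
\tG\xi&=-(M^*fL+L^*fM)\chi_0+(L+M)^*(fL\chi_0+\zeta+\omega)-L^*fL(\chi_0+\chi_1)\notag\\
&=(L+M)^*\zeta+\big(M-(f-1)L\big)^*\omega .\label{eq:residual}
\end{align}
The functions $\zeta$ and $\omega$ take values in $\cF_5$, and $L$ and $M$ change the number of quasi-particles by at most two. When we pair \eqref{eq:residual} with $\phi$, we may therefore replace $\phi$ by its projection onto $\cF_7$, which does not increase $\norm\phi_\bD$. Lemmas~\ref{lem:few} and~\ref{lem:key} and $\norm{f-1}_\infty\ls\eps$ then give
\[
|\lr{\phi,\tG\xi}|\ls\big(\norm\zeta_v+\eps\norm\omega_v\big)\norm\phi_\bD\ls\delta\norm\phi_\bD .
\]

By \eqref{eq:small}, the other three terms of $\bG$ in \eqref{eq:decomp} contribute at most a constant times
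\[
\delta\norm{(\bA+\bS)\phi}\,\norm{(\cN+1)^2\xi}+\delta\norm\phi\,\norm{(\cN+1)^2\bA\xi}+N^{-1}\norm\phi\,\norm{(\cN+1)^2\xi}.
\]
Since $\xi$ and the values of $\bA\xi$ lie in $\cF_5$, Lemma~\ref{lem:few} removes the weights. Also $\norm{\bA\xi}\ls\norm\xi_\bD\ls1$ by \eqref{eq:bog} and Lemma~\ref{lem:few}. Proposition~\ref{prop:coercive} now gives \eqref{eq:quasimode}.\qed

\section{Explicit calculation of the energy correction}\label{sec:explicit}

\subsection{Proof of Theorem~\ref{thm:energy}}

Put $\mu_p:=g_p-\hv_N(p)=\int v_N(f-1)\cos(p\cdot x)\dd x$ and $\rho_p:=\min\{1,N^{-2\beta}p^2\}$. On the support of $v_N$ we have $0\le1-\cos(p\cdot x)\ls\rho_p$. Together with Lemma~\ref{lem:scatt}, this gives
\[
|\mu_p|\ls\eps^2,\qquad|\mu_p-\mu_0|\ls\eps^2\rho_p,\qquad0\le\kappa-\hv_N(p)\ls\rho_p .
\]
Moreover $\sum_p\rho_p|p|^{-4}\ls N^{-\beta}$, and $|h_p'|,|h_p''|\ls|p|^{-4}$ on $[-1,1]$ by \eqref{eq:h}. Hence $|\Er|\ls N^{-\beta}$, and
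\[
h_p(g_p)=h_p(\hv_N(p))+\mu_0h_p'(\kappa)+\cO\big((\eps^4+\eps^2\rho_p)|p|^{-4}\big).
\]
By Parseval's identity and \eqref{eq:scatt},
\[
\mu_0=\frac1N\sum_p\hv_N(p)\eta_p=-\frac1N\sum_p\frac{\hv_N(p)\big(\hv_N(p)+\mu_p\big)}{2p^2}
=-\frac1N\sum_p\frac{\hv_N(p)^2}{2p^2}+\cO(\eps^4).
\]
Here we used $\sum_p|\hv_N(p)|p^{-2}\ls N^\beta$, which is proved like \eqref{eq:etasums}. Since $C_v=2\sum_ph_p'(\kappa)$, summing over $p$ gives
\begin{equation}\label{eq:taylor}
\EB=E_{0,0}+\Er+\Ec+\cO\big(N^{2(\beta-1)}+N^{-1}\big).
\end{equation}
For $\frac12<\beta<1$, the errors in \eqref{eq:taylor} and \eqref{eq:resummed} are $\cO(N^{3(\beta-1)/2})$. The same is true of $N^{-\beta}$ when $\beta\ge\frac35$.\qed

\subsection{Comparison with the printed formula}\label{sec:compare}

Let $v=\kappa V$ with $V$ fixed, $\widehat V(0)=1$ and $\kappa>0$ small, and let $\frac12<\beta<1$.

\paragraph{The constant.} In place of $C_v$, \cite[Theorem~1]{BLPR} has
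\[
C_{N,\beta}=\sum_p\Big[\frac{\sinh\eta_p\cosh\eta_p-\eta_p}2+\frac{\kappa^2}{e_p(p^2+e_p)}
+4\big(\cosh\eta_p\sinh\tau_p+2\cosh\tau_p\sinh\eta_p\big)^2\Big].
\]
Here $e_p=\sqrt{|p|^4+2\kappa p^2}$ and $\tanh2\tau_p=-G_p/F_p$. The coefficients $F_p,G_p$ defined there satisfy $F_p\ge p^2/2$ and $G_p=2p^2\eta_p+\hv_N(p)+\cO(\kappa^2)=\cO(\kappa^2)$, so $\tau_p=\cO(\kappa^2p^{-2})$. As $N\to\infty$ we have $\eta_p\to-\kappa/(2p^2)$, with $|\eta_p|\le\kappa/(2p^2)$. Therefore
\[
C_{N,\beta}=\Big(0+\frac12+4\Big)\kappa^2\sum_p|p|^{-4}+\cO(\kappa^3)+o(1),
\qquad\text{whereas}\qquad
C_v=\frac32\kappa^2\sum_p|p|^{-4}+\cO(\kappa^3),
\]
with $\cO$-constants independent of $\kappa$. For small $\kappa$, the two versions of $\Ec$ thus differ by a quantity of exact order $N^{\beta-1}$. This is much larger than $N^{-\beta}$ and $N^{3(\beta-1)/2}$, so the printed formula contradicts Theorem~\ref{thm:energy}. The value $C_v$ is the one obtained by replacing $\hv(0)$ with $8\pi\aN$ in $E_{0,0}$ and linearizing, as anticipated in \cite[Remark~1.1(c)]{BLPR}.

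\paragraph{The term $\Er$.} By \eqref{eq:h}, $h_p$ is increasing on $[-1,1]$, so no summand of $\Er$ is positive. Choose $R$ such that $\hv(k)\le\kappa/2$ for $|k|\ge R$. Again by \eqref{eq:h}, each summand with $|p|\ge RN^\beta$ is at most $-c\kappa^3|p|^{-4}$ with $c>0$. Hence $\Er\le-c'N^{-\beta}$ with $c'>0$, and $\Er$ cannot be omitted from \eqref{eq:main} when $\beta<\frac35$.

\section{A sharper error bound}\label{sec:sharp}

\begin{proposition}
In the setting of Theorem~\ref{thm:state}, $|E|\ls(\log N)^2/N$. Consequently, \eqref{eq:main} holds with $CN^{2(\beta-1)}$ on the right-hand side.
\end{proposition}

\begin{proof}
By \eqref{eq:phi} and \eqref{eq:quasimode}, $E\lr{\chi,\xi}=\lr{\chi,\bG\xi}=\lambda\lr{\xi,\bG\xi}+\cO(\delta^2)$. We use \eqref{eq:decomp}, \eqref{eq:residual}, \eqref{eq:split} and $(M-(f-1)L)\xi=\zeta+\omega-fL\chi_1$. With Lemma~\ref{lem:key} and \eqref{eq:small}, they give
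\[
\lr{\xi,\bG\xi}=\lr{fL\chi_0,\zeta}_v+2\,\mathrm{Re}\lr{\bA\xi,\bS\xi}+\cO(N^{-1}).
\]
By \eqref{eq:zeta} and \eqref{eq:z},
\[
N|\lr{fL\chi_0,\zeta}_v|\ls1+\sum_r|s_r|z_r\ls1+\sum_p|\eta_p|\frac{\log|p|}{|p|}\ls(\log N)^2,
\]
where the last sum is split at $|p|=N^\beta$ as in Lemma~\ref{lem:scatt}.

It remains to show that $\lr{\bA\xi,\bS\xi}=\cO(N^{-1})$. The first components contribute
\[
\sum_pp^2\eta_p\lr{d_p\xi,\ad_{-p}(1-\sigma_2)\xi}.
\]
The terms mixing $\chi_0$ and $\chi_1$ vanish, because $\cN$ is even on $\chi_0$ and odd on $\chi_1$. The $\chi_0$ term is $\cO(N^{-1})$ by \eqref{eq:sigma} and $\norm{d_p\chi_0}=|s_p-\eta_pc_p|\ls|p|^{-4}$. The $\chi_1$ term is $\cO(\delta\norm{\chi_1}_\bD\norm{\chi_1})=\cO(N^{-1})$.

In the second components we insert \eqref{eq:split}. Then $\zeta+\omega$ contributes $\cO(N^{-1/2}\delta)$. Finally, $\lr{fL\chi_0,L(1-\sigma_1)\xi}_v=\cO(N^{-1})$ by \eqref{eq:sigma}, and $\lr{fL\chi_0,\check\eta(1-\sigma_2)\xi}_v=0$ because $\int a_x\dd x=0$.

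This proves the bound on $E$. The second claim follows from \eqref{eq:taylor}, since $2(\beta-1)>-1$.
\end{proof}

\end{document}
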